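\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}

\title{On isolated points of the Markov spectrum above 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crisp and Moran conjectured that $\sqrt{9+4/m^2}$ is an isolated point of the Markov spectrum for every Markov number $m$. We prove this for almost all Markov numbers, with a power saving in the number of possible exceptions and with explicit gaps on both sides. The proof rests on an approximate formula, in terms of Markov triples, for every point of the spectrum just above $3$.
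\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

Below $3$, the Markov spectrum consists of the isolated points $\sqrt{9-4/m^2}$, one for each Markov number $m$. A problem open since 1993 asks whether this picture has a mirror image: is
\[
\mu_m=\sqrt{9+\frac{4}{m^2}}
\]
always an isolated point of the spectrum? Crisp and Moran \cite{CM} (see also \cite{Crisp}) showed that these numbers are Markov values of closed geodesics with a single self-intersection on the modular torus, and conjectured that the answer is yes. The first two values, $\sqrt{13}$ and $\sqrt{10}$, are classical isolated points \cite{CF}. Schmidt and Sheingorn \cite{SS1,SS2} divided the low non-simple geodesics into seven types, and proved that the values of closed geodesics of the first three types cannot accumulate at $\mu_m$. To our knowledge, the conjecture was not known for a positive proportion of Markov numbers.

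Here we prove it for almost all of them.

Recall that the \emph{Markov spectrum} $\cM$ is the set of finite values of
\[
\frac{\sqrt{\operatorname{disc} f}}{\inf\{|f(x,y)| : (x,y)\in\Z^2\setminus\{0\}\}},
\]
where $f$ runs over the real indefinite binary quadratic forms. A \emph{Markov triple} is an unordered solution of $x^2+y^2+z^2=3xyz$ in positive integers, and its entries are \emph{Markov numbers}. Zagier \cite{Zagier} proved that the number of triples with largest entry at most $X$ is asymptotic to $C_0(\log X)^2$, where $C_0=0.1807\ldots$.

\begin{theorem}\label{thm:main}
For all but $O\big((\log X)^{2-1/72}\big)$ of the Markov triples with largest entry $m\le X$, the point $\mu_m$ is isolated in $\cM$. More precisely,
\begin{equation}\label{eq:main}
\cM\cap\left(\mu_m-\frac{e^{-\sqrt{\log m}}}{m^2},\ \mu_m+\frac{1}{14m^4}\right)=\{\mu_m\}.
\end{equation}
\end{theorem}

\begin{remark}
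We do not prove that the exceptional set is empty, so the conjecture for every individual $m$ remains open.
\end{remark}

\begin{remark}
The gap to the left of $\mu_m$ has length $m^{-2-o(1)}$. This exponent is optimal, because $3\in\cM$ and $\mu_m-3<m^{-2}$.
\end{remark}

Each $\mu_m$ comes from a rational form, so it lies in the Lagrange spectrum $\mathcal L\subset\cM$. Thus Theorem \ref{thm:main} holds for $\mathcal L$ too.

\begin{corollary}\label{cor:count}
As $\eps\to0$, each of $\cM$ and $\mathcal L$ has at least $(C_0/4-o(1))\log^2(1/\eps)$ isolated points greater than $3+\eps$.
\end{corollary}

\subsection{The spectrum just above 3}

The difficulty of the conjecture is that the spectrum is large near these points. Moreira \cite{Moreira} proved that $\cM\cap(3,3+\eps)$ has positive Hausdorff dimension for all $\eps>0$, and the asymptotics of this dimension were found in \cite{EGMR}. One has to show that $\mu_m$ avoids Cantor sets coming from forms which have nothing to do with $m$. Our first step is to locate these sets.

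Let $(x,y,z)$ be a Markov triple with largest entry $z\ge5$. Let $(a_j)$ and $(b_j)$ be the solutions of $s_{j+1}=3xs_j-s_{j-1}$ with $(a_0,a_1)=(0,x)$ and $(b_0,b_1)=(y,z)$. Define $(a'_j)$ and $(b'_j)$ by exchanging $x$ and $y$. The \emph{chain} of the triple is the ordered list
\[
a_1,a_2,a_3,\dots\quad\dots,b_3,b_2,\ z,\ b'_2,b'_3,\dots\quad\dots,a'_3,a'_2,a'_1 .
\]
For example, the chain of $(1,2,5)$ is $1,3,8,\dots,34,13,5,29,169,\dots,70,12,2$.

\begin{theorem}\label{thm:structure}
Let $N$ be a sufficiently large real number with $3+\frac{2}{3N^2}\in\cM$. Then there are a Markov triple with $x,y<N/2\le z$ and an interval $\mathcal I$ of its chain such that
\[
\frac1{N^2}=\sum_{q\in\mathcal I}\frac1{q^2}+O\left(\frac1{N^3}\right).
\]
\end{theorem}

The terms of the chain are denominators of Markov fractions and of their companions, in the sense of Springborn \cite{Springborn}. The tiling behind the formula is related to the gaps in McShane's identity \cite{McShane}.

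For most triples a single term dominates the sum. A failure of \eqref{eq:main} then produces two lattice points at which the length function of McShane and Rivin \cite{MR} takes extremely close values. We show that this is rare by comparing the corners of that function.

Section \ref{sec:prelim} collects the facts we need about forms, the Markov tree and the length function. Section \ref{sec:main} proves the two theorems, assuming one counting statement, which is proved in Section \ref{sec:crowded}. Section \ref{sec:remarks} discusses the remaining cases. All implied constants are absolute, and $\N=\{0,1,2,\dots\}$.

\section{Preliminary}\label{sec:prelim}

\subsection{Normalized forms}

Every $\mu\in\cM$ is the value of a form which attains its infimum \cite[Chapter 1]{CF}. After scaling and a change of variables, this form is
\[
f(x,y)=(x-\xi y)(x-\eta y),\qquad \xi-\eta=\mu,\qquad |f|\ge1\ \text{ on }\Z^2\setminus\{0\}.
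\]
We call such an $f$ \emph{normalized}. If $\mu=3+\eps>3$, we attach to it the interval
\[
I=[\eta+3,\xi]
\]
of length $\eps$. Replacing $(\xi,\eta)$ by $(\xi+1,\eta+1)$ or by $(-\eta-3,-\xi-3)$ replaces $I$ by $I+1$ or $-I$. So we always assume that the midpoint of $I$ lies in $[0,1/2]$.

Let $r=p/q$, not necessarily in lowest terms. The inequalities $|f(p,q)|\ge1$ and $|f(p-3q,q)|\ge1$ give
\begin{align}
\mu d&\ge q^{-2} &&\text{if $r\in I$ and $d$ is its distance to either end of $I$},\label{eq:in}\\
(\mu+d)d&\ge q^{-2} &&\text{if $r\notin I$ and $d$ is its distance to $I$}.\label{eq:out}
\end{align}

\subsection{Renormalization}

Let $\cP$ be the set of primitive vectors in $\N^2$, and let $e_1,e_2$ be the standard basis. A \emph{Farey pair} is a pair $(u,w)\in\cP^2$ with $\det(u,w)=1$. Each Farey pair is obtained from $(e_1,e_2)$, in exactly one way, by the moves
\[
(u,w)\mapsto(u,u+w),\qquad (u,w)\mapsto(u+w,w).
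\]
These moves are the abelianization of the renormalization of Christoffel words \cite{Bombieri}. Each $p\in\cP\setminus\{e_1,e_2\}$ is the sum of a unique Farey pair, whose members are the \emph{parents} of $p$.

Define $P_v=(k_v,m_v)\in\Z^2$ for $v\in\cP$ by $P_{e_1}=(0,1)$, $P_{e_2}=(1,2)$, $P_{e_1+e_2}=(2,5)$ and, for each Farey pair,
\[
P_{2u+w}=3m_uP_{u+w}-P_w,\qquad P_{u+2w}=3m_wP_{u+w}-P_u .
\]
The following facts are classical; see \cite{Frobenius}, \cite[Chapter II]{Cassels} and \cite{Aigner}. The map $(u,w)\mapsto\{m_u,m_w,m_{u+w}\}$ is a bijection from Farey pairs to Markov triples other than $(1,1,1)$ and $(1,1,2)$. The three entries are distinct, and $m_{u+w}$ is the largest. It is the larger root of the Markov equation with the other two entries fixed, so
\begin{equation}\label{eq:product}
\tfrac32m_um_w\le m_{u+w}\le3m_um_w .
\end{equation}
Thus $\cP$ indexes all Markov triples, with $m_v$ as largest entry. The \emph{Markov fractions} $r_v=k_v/m_v$ satisfy
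\begin{equation}\label{eq:fractions}
r_{u+w}-r_u=\frac{m_w}{m_um_{u+w}},\qquad r_w-r_{u+w}=\frac{m_u}{m_wm_{u+w}} .
\end{equation}
This follows by induction, once one notes that \eqref{eq:fractions} implies $k_wm_u-k_um_w=3m_um_w-m_{u+w}$.

\subsection{Chains}

Fix a Farey pair $(u,w)$. To each of the vectors
\[
h=ju,\quad ju+w,\quad u+jw,\quad jw\qquad(j\ge1)
\]
we attach a point $\rho_h\in[r_u,r_w]$, called a \emph{node}, and a positive integer $q_h$ with $q_h\rho_h\in\Z$. If $h$ is primitive, put $\rho_h=r_h$ and $q_h=m_h$. Next, let $U_0=0$, $U_1=1$ and $U_{j+1}=3m_uU_j-U_{j-1}$, and put
\[
\rho_{ju}=r_u+\frac{U_{j-1}}{m_uU_j},\qquad q_{ju}=m_uU_j .
\]
Define $\rho_{jw}$ and $q_{jw}$ in the same way from $w$, with the plus sign replaced by a minus sign. The numbers $q_h$ form the chain of the triple $(m_u,m_w,m_{u+w})$.

A \emph{link} is the closed interval between the nodes with indices $j$ and $j+1$ in one of the four sequences. It is \emph{outer} for the sequences $ju$ and $jw$, and \emph{inner} for the other two.

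\begin{lemma}\label{lem:links}
The links have disjoint interiors and cover $[r_u,r_w]$ except for two points. Every node other than $r_u,r_w$ lies on exactly two links. If a link has length $\delta$ and its ends have denominators $q,q'$, then
\begin{equation}\label{eq:link}
q^{-2}+q'^{-2}=\begin{cases}3\delta+\delta^2&\text{for an outer link},\\ 3\delta-\delta^2&\text{for an inner link}.\end{cases}
\end{equation}
In the sequences $ju$ and $ju+w$ the ratio of consecutive denominators lies in $[2m_u,3m_u]$. In the other two it lies in $[2m_w,3m_w]$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the sequences $ju$ and $ju+w$. The bounds on the ratios follow from the recurrences.

By \eqref{eq:fractions} and the identity $U_j^2-U_{j-1}U_{j+1}=1$, the nodes $\rho_{ju}$ increase from $r_u$, the nodes $\rho_{ju+w}$ decrease from $r_{u+w}$, and in both cases $\delta=m_u/(qq')$. Both sequences tend to $r_u+1/(m_u\lambda)$, where $\lambda>1$ and $\lambda+\lambda^{-1}=3m_u$. This gives the tiling.

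Finally, $q^2+q'^2=3m_uqq'+m_u^2$ for an outer link, by the same identity. For an inner link, $q^2+q'^2=3m_uqq'-m_u^2$ by the Markov equation. Dividing by $(qq')^2$ gives \eqref{eq:link}.
\end{proof}

\subsection{The length function}

Write $|x|=|x_1|+|x_2|$. For $v\in\cP$ define $\ell(v)>0$ by
\[
3m_v=2\cosh\ell(v).
\]
By \eqref{eq:product} and induction, $\ell(v)\asymp|v|$. Put
\[
J(y)=2\log\coth y .
\]
For $y\ge1/2$ we have $J(y)\asymp e^{-2y}$ and $|J'(y)|\ll J(y)$. In particular
\begin{equation}\label{eq:tail}
\sum_{p\in\cP,\ \ell(p)\ge Y}J(\ell(p))\,|p|\ll Y^3e^{-2Y}\qquad(Y\ge1).
\end{equation}

The near additivity of $\ell$ was used by Zagier \cite{Zagier}. Its convexity, with corners in the rational directions, is due to McShane and Rivin \cite{MR}; for the sizes of the corners see also \cite{Hines}. We prove the precise form that we need.

\begin{lemma}\label{lem:corners}
For every Farey pair,
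\begin{equation}\label{eq:defect}
0<\ell(u)+\ell(w)-\ell(u+w)\ll e^{-2\ell(u+w)} .
\end{equation}
Moreover, there is a linear form $\ell_0$ such that, for all $x\in\cP$,
\begin{equation}\label{eq:corners}
\ell(x)=\ell_0(x)+\frac12\sum_{p\in\cP\setminus\{e_1,e_2\}}J(\ell(p))\,|\det(p,x)| .
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\ell(u)$ and $b=\ell(w)$. Solving the Markov equation gives
\[
\cosh\ell(u+w)=\cosh a\cosh b+\sqrt{\sinh^2a\,\sinh^2b-1}.
\]
Hence $0<\cosh(a+b)-\cosh\ell(u+w)\le(\sinh a\sinh b)^{-1}$, and \eqref{eq:defect} follows.

For $p=u+w$, let $\kappa_p$ be the difference in \eqref{eq:defect}, and put
\[
t_p(x)=\tfrac12\big(|\det(u,x)|+|\det(w,x)|-|\det(p,x)|\big).
\]
On the quadrant $\R^2_{\ge0}$, this function equals $\min(\alpha,\beta)$ at $\alpha u+\beta w$ when $\alpha,\beta\ge0$, and it vanishes elsewhere. So for a Farey pair $(u',w')$, the quantity $t_p(u'+w')-t_p(u')-t_p(w')$ is $1$ if $u'+w'=p$ and is $0$ otherwise. It follows that $\ell+\sum_p\kappa_pt_p$ is additive on Farey pairs, and hence is linear on $\cP$. Collecting terms gives \eqref{eq:corners} with some coefficients $c_p$ in place of $J(\ell(p))$, where $\sum|c_p||p|<\infty$.

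If $u$ is a parent of $p$, dominated convergence gives
\[
c_p=\lim_{n\to\infty}\big(\ell(np+u)+\ell(np-u)-2n\ell(p)\big).
\]
The numbers $y_n=m_{np+u}$ for $n\ge0$ and $y_{-n}=m_{np-u}$ for $n\ge1$ satisfy $y_{n+1}=3m_py_n-y_{n-1}$ for all $n\in\Z$. Thus $y_n=Ae^{n\ell(p)}+Be^{-n\ell(p)}$. The Markov equation for $(y_0,y_1,m_p)$ reads $4AB\sinh^2\ell(p)=m_p^2$. Therefore $c_p=\log(9AB)=J(\ell(p))$.
\end{proof}

We use \eqref{eq:corners} to extend $\ell$ to $\R^2_{\ge0}$. The extension is homogeneous and Lipschitz, and $\ell(x)\asymp|x|$. Since $3q_{ju}=2\coth\ell(u)\sinh(j\ell(u))$, every node of the chain of $(u,w)$ satisfies
\begin{equation}\label{eq:qh}
3q_h=e^{\ell(h)}\big(1+O(e^{-2\min(\ell(u),\ell(w))})\big).
\end{equation}

\subsection{Farey dissections}\label{sec:farey}

The \emph{direction} of a nonzero $x\in\R^2_{\ge0}$ is $s(x)=x_2/|x|\in[0,1]$. We have $\det(x,y)=|x||y|(s(y)-s(x))$. So an interval of length $\omega$ contains the directions of $O(\omega L^2+1)$ vectors $v\in\cP$ with $\ell(v)\le L$.

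For large $Y$, let $\cF(Y)$ be the dissection of $[0,1]$ into closed \emph{arcs} by the directions of the vectors $p\in\cP$ with $\ell(p)\le Y$. We call these vectors its \emph{vertices}. There are $O(Y^2)$ arcs.

Consecutive vertices form a Farey pair $(u,w)$ with $\ell(u+w)>Y$, so the arc between them has length $1/(|u||w|)\ll1/(Y\min(|u|,|w|))$. Treating separately the arcs with $\min(|u|,|w|)\le\sqrt k$, we see that
\begin{equation}\label{eq:karcs}
\text{any $k$ arcs of $\cF(Y)$ have total length }O(\sqrt k/Y).
\end{equation}

For an arc $\sigma$, keep in \eqref{eq:corners} only $\ell_0$ and the terms with $\ell(p)\le Y$. On the cone over $\sigma$ this gives a linear form $\ell_\sigma$. By \eqref{eq:tail},
\begin{equation}\label{eq:linear}
\ell(x)=\ell_\sigma(x)+O(e^{-Y}|x|)\quad\text{if }s(x)\in\sigma,\qquad\text{and}\qquad\|\ell_\sigma\|\asymp1 .
\end{equation}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:structure}}\label{sec:main}

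From now on $L$ is large, and
\[
Q=L^{1/71},\qquad R=Q^{35}.
\]
A vector $v\in\cP$ with $\ell(v)\le L$ is \emph{crowded} if there is $h\in\N^2$, not necessarily primitive, with
\begin{equation}\label{eq:crowded}
h\ne v,\qquad|\ell(h)-\ell(v)|\le e^{-R}.
\end{equation}
The next statement is proved in Section \ref{sec:crowded}.

\begin{proposition}\label{prop:crowded}
The number of crowded vectors is $O(L^2Q^{-1}\log^4L)$.
\end{proposition}

\begin{proof}[Proof of Corollary \ref{cor:count} assuming Theorem \ref{thm:main}]
We have $\mu_m>3+\eps$ whenever $m\le X=\frac12\eps^{-1/2}$. There are $(C_0/4+o(1))\log^2(1/\eps)$ vectors $v\in\cP$ with $m_v\le X$. Discard the exceptions to Theorem \ref{thm:main} and the vectors which are crowded for $L=\log 3X$. This removes a proportion $o(1)$, and the remaining vectors give distinct isolated points.
\end{proof}

\subsection{Local isolation}

Evaluating a form at $(k,m)$ and $(k-3m,m)$ is a step in the classical proof of Markov's theorem \cite[Chapter II]{Cassels}, where it yields the inequality $\mu\ge\mu_m$. One more evaluation gives a gap.

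\begin{lemma}\label{lem:local}
Let $f$ be a normalized form with value $\mu>3$. If its interval $I$ contains a fraction $k/m$ with $m\ge5$, then either $\mu=\mu_m$ or $\mu>\mu_m+1/(14m^4)$.
\end{lemma}

\begin{proof}
Put $r=k/m$. Both $r$ and $r-3$ lie in $[\eta,\xi]$. Hence $f(k,m)=-1-\alpha$ and $f(k-3m,m)=-1-\beta$ with $\alpha,\beta\ge0$. These two values determine $f$:
\[
f(t,1)=(t-r)^2+\Big(3+\frac{\beta-\alpha}{3m^2}\Big)(t-r)-\frac{1+\alpha}{m^2}.
\]
Its discriminant is
\[
\mu^2=\mu_m^2+\frac{2(\alpha+\beta)}{m^2}+\frac{(\beta-\alpha)^2}{9m^4}.
\]
If $\alpha=\beta=0$, then $\mu=\mu_m$. Otherwise consider the two values
\begin{align*}
f(3mk+1,\,3m^2)&=1+\beta-(9m^2+1)\alpha,\\
f(3mk-9m^2-1,\,3m^2)&=1+\alpha-(9m^2+1)\beta .
\end{align*}
One of them is less than $1$, and so is at most $-1$. Therefore $\max(\alpha,\beta)\ge2/(9m^2+1)$, and
\[
\mu^2\ge\mu_m^2+\frac{4}{m^2(9m^2+1)}>\mu_m^2+\frac{0.44}{m^4}>\Big(\mu_m+\frac1{14m^4}\Big)^2.\qedhere
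\]
\end{proof}

\subsection{Decomposition of the interval}

Theorem \ref{thm:structure} is contained in the following statement.

\begin{proposition}\label{prop:sum}
Let $f$ be a normalized form with value $\mu=3+\eps$, where $\eps=2/(3N^2)$ and $N$ is large. There is a Farey pair with $m_u,m_w<N/2\le m_{u+w}$ such that every node $\rho_h\in I$ of its chain has $q_h>N/2$, and
\[
N^{-2}=\sum_{\rho_h\in I}q_h^{-2}+O(N^{-3}).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:in}, a fraction in $I$ with denominator $q$ satisfies $2q^{-2}\le\mu\eps$. Hence $q>N/2$.

Start from $(e_1,e_2)$ and renormalize, always keeping the midpoint of $I$ in $[r_u,r_w]$. Stop at the first pair with $m_{u+w}\ge N/2$. Then $m_u,m_w<N/2$, so $I\subset(r_u,r_w)$. The denominators at the ends of an inner link are at least $N/2$. By \eqref{eq:link}, every inner link therefore has length $O(\eps)$.

Consider a link which meets $I$. Let $\delta$ be its length and let $q,q'$ be its denominators. There are three cases.

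\emph{Neither end lies in $I$.} Then $I$ is inside the link, and $\delta=d+d'+\eps$, where $d,d'$ are the distances from the ends to $I$. By \eqref{eq:out},
\[
q^{-2}+q'^{-2}\le(3+\eps)(d+d')+d^2+d'^2\le3\delta+\delta^2-3\eps .
\]
For an outer link this contradicts \eqref{eq:link}. For an inner link it gives $3\eps\le2\delta^2\ll\eps^2$, which is false for large $N$. So this case does not occur.

\emph{Both ends lie in $I$.} Then $3\delta=q^{-2}+q'^{-2}+O(\delta^2)$. The errors from all such links add up to $O(\eps^2)$.

\emph{Exactly one end lies in $I$.} This happens for at most two links. Say that this end has denominator $q$, and let $t$ be the length of the part of the link inside $I$. By \eqref{eq:in},
\[
3t\ge q^{-2}-\eps^2 .
\]
By \eqref{eq:out} at the other end, $3(\delta-t)\ge q'^{-2}-\delta^2-\eps\delta$. Together with \eqref{eq:link}, this gives
\[
3t\le\begin{cases}q^{-2}+\eps\delta&\text{for an outer link},\\ q^{-2}+\eps\delta+2\delta^2&\text{for an inner link}.\end{cases}
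\]
For an inner link we know that $\delta\ll\eps$. For an outer link, say in the sequence $ju$, we have $N/2<q\le3m_uq'\le3q'^2$, so $\delta\ll1/N$. In both cases $3t=q^{-2}+O(N^{-3})$.

Now add over all links. Each node in $I$ is counted twice, so
\[
2N^{-2}=3\eps=2\sum_{\rho_h\in I}q_h^{-2}+O(N^{-3}).\qedhere
\]
\end{proof}

\subsection{Counting the exceptions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that \eqref{eq:main} fails for $O(L^2Q^{-1}\log^4L)$ vectors $v\in\cP$ with $L/2<\ell(v)\le L$, where $m=m_v$. The theorem follows by summing over dyadic ranges.

We know that $\mu_m\in\cM$ by \cite{CM}. So if \eqref{eq:main} fails, the interval in it contains some $\mu\in\cM$ other than $\mu_m$. Apply Proposition \ref{prop:sum} to a normalized form with value $\mu$. Since $R=o(\sqrt L)$, we have $N=m(1+O(e^{-4R}))$. The order of the Farey pair plays no further role, so we name its members so that $m_u<m_w$.

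The denominators grow geometrically along each of the four sequences. Hence the nodes with $q_h>m_{u+w}e^{2R}$ contribute $O(m^{-2}e^{-4R})$, and
\begin{equation}\label{eq:truncated}
m^{-2}=\big(1+O(e^{-4R})\big)\sum_{h\in\mathcal J}q_h^{-2},\qquad
\mathcal J=\{h:\rho_h\in I,\ q_h\le m_{u+w}e^{2R}\}.
\end{equation}
Call the pair \emph{resonant} if $\ell(w)$ is within $5R$ of $\ell(u)\Z$.

\emph{Non-resonant pairs.} Here $\ell(u)>10R$ and $\ell(w)-\ell(u)>5R$. By \eqref{eq:defect} and \eqref{eq:qh}, the set $\mathcal J$ can contain only $u+w$ and vectors $ju$ with $j\ge2$. The values of $\ell$ at these vectors are at least $4R$ apart. So one term $h\in\mathcal J$ dominates \eqref{eq:truncated}, and \eqref{eq:qh} gives
\[
|\ell(v)-\ell(h)|\ll e^{-4R}.
\]
If $h=v$, then $k_v/m\in I$, which contradicts Lemma \ref{lem:local}. Thus $v$ is crowded.

\emph{Resonant pairs.} We count the sums that can occur in \eqref{eq:truncated}. For a given pair, Lemma \ref{lem:links} shows that there are $O(1+R/|u|)$ nodes with $m_w<q_h\le m_{u+w}e^{2R}$. The set $\mathcal J$ is an interval among them. So the pair gives $O(1+R^2/|u|^2)$ sums.

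For a given $u$, the possible $w$ lie in at most two progressions with difference $u$. Since $\ell(w)\le L$, there are $O(L/|u|)$ of them. More precisely, if $u$ has parents $p,p'$, then $w=p+nu$ or $w=p'+nu$ with $n\ge1$. By \eqref{eq:defect},
\[
\ell(p+nu)=\ell(p)+n\ell(u)+O(1),\qquad\ell(u)=\ell(p)+\ell(p')+O(1),
\]
and likewise for $p'+nu$. Hence, in a resonant pair, either $u\in\{e_1,e_2\}$ or $u$ has a parent $p$ with $|p|\ll R$. The vectors with a given parent $p$ again lie in at most two progressions, with difference $p$. So the sum of $1/|u|$ over the relevant $u$ is
\[
\ll\sum_{|p|\ll R}\frac{\log L}{|p|}\ll R\log L .
\]
The total number of sums is therefore
\[
\ll LR\log L+LR^2\sum_{u\in\cP}|u|^{-3}\ll LR^2=L^2/Q .
\]

Each sum determines $\ell(v)$ up to $O(e^{-4R})$. It therefore accounts for at most one $v$ which is not crowded. Proposition \ref{prop:crowded} completes the proof.
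\end{proof}

\section{Proof of Proposition \ref{prop:crowded}}\label{sec:crowded}

We keep $L=Q^{71}$ and $R=Q^{35}$, and we put
\[
H=Q^5,\qquad\theta=Q^{-60}.
\]
We first treat the solutions of \eqref{eq:crowded} in which $h$ is a fixed linear function of $v$. Then we reduce the proposition to that case.

\subsection{A fixed linear relation}

\begin{lemma}\label{lem:fixedT}
Let $T=A/D\ne\mathrm{Id}$, where $A$ is an integer matrix with entries $O(H)$ and $D=O(H)$ is a positive integer. Let $Z$ be the set of $v\in\cP$ with
\[
\ell(v)\le L,\qquad Tv\in\R^2_{\ge0},\qquad|\ell(v)-\ell(Tv)|\le e^{-R}.
\]
Then $\#Z\ll L^2H^{-1}\log^2L$.
\end{lemma}

\begin{proof}
Put $\Delta=|\det A|\ll H^2$ and $F(x)=\ell(x)-\ell(Tx)$. Divide $[0,1]$ into $\lceil1/\theta\rceil$ equal intervals.

\emph{Step 1: removing bad intervals.} If $\Delta\neq0$, call an interval \emph{bad} if the closed cone over it contains distinct points $x,x'\in\Delta^{-1}\Z^2$ with
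\[
\ell(x),\ell(x')\le R,\qquad|\ell(x)-\ell(x')|<\log^2L .
\]
One of the two points may be the origin. If $\Delta=0$, no interval is bad.

Let $s$ be a point of a bad interval. The integers $n=\Delta(|x|-|x'|)$ and $n'=\Delta(x_2-x_2')$ are not both zero. We have $\ell(x)=|x|\,\ell(1-s,s)+O(R\theta)$ and $x_2=|x|s+O(R\theta)$, and likewise for $x'$. Hence
\[
|n|\ll\Delta\log^2L,\qquad|ns-n'|\ll\Delta R\theta=o(1).
\]
In particular $n\ne0$. Summing over $n$, the bad intervals have total length
\[
O(\Delta^2R\theta\log^2L)=O(H^{-1}\log^2L).
\]
Since $\theta L^2\ge1$, they account for $O(L^2H^{-1}\log^2L)$ elements of $Z$.

\emph{Step 2: reduction to a claim.} Take an interval which is not bad and which contains the directions of at least three elements of $Z$. Let $a,c$ be the two extreme elements and let $C$ be the cone that they span. We claim that the interior of $C$ contains at most one vertex of $\cF(R/5)$.

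Given the claim, the directions of the remaining elements of $Z$ lie in $O(1/\theta)$ arcs of $\cF(R/5)$. By \eqref{eq:karcs}, the number of these elements is
\[
\ll L^2\theta^{-1/2}R^{-1}+\theta^{-1}\ll L^2/H ,
\]
and the lemma follows.

\emph{Step 3: the corners of $F$.} In the rest of the proof, $p$ runs over the primitive vectors in the interior of $C$. The cone $TC$ lies in the quadrant. By \eqref{eq:corners}, on $C$ we can write
\[
F(x)=(\text{a linear form})+\frac12\sum_pK(p)\,|\det(p,x)| .
\]
If $\Delta=0$, then $\ell\circ T$ is linear on $C$ and $K(p)=J(\ell(p))$. If $\Delta\ne0$, let $\tilde p=\gamma_pp$ be the positive multiple of $p$ for which $T\tilde p\in\cP$. Then
\begin{equation}\label{eq:K}
K(p)=J(\ell(p))-\gamma_p|\det T|\,J(\ell(T\tilde p)).
\end{equation}
Here $\tilde p\in\Delta^{-1}\Z^2$ and $\Delta^{-1}\le\gamma_p\le D$, so $H^{-2}\ll\gamma_p|\det T|\ll H^2$.

For $b=\alpha a+\beta c$ with $\alpha,\beta\ge0$ we obtain
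\begin{equation}\label{eq:green}
\alpha F(a)+\beta F(c)-F(b)=\sum_pK(p)\,G_b(p),
\end{equation}
where $G_b(p)=\min\big(\alpha|\det(p,a)|,\ \beta|\det(p,c)|\big)\le|b||p|$. Put $\Sigma=\sum_p|K(p)||p|$. Then
\begin{equation}\label{eq:Fsmall}
|F(b)|\le|b|\,(e^{-R}+\Sigma)\qquad(b\in C).
\end{equation}

Now take $b$ to be a third element of $Z$ in $C$. Then $\alpha,\beta\gg L^{-2}$ by Cramer's rule, so $G_b(p)\gg L^{-2}$ for all $p$. The left side of \eqref{eq:green} is $O(Le^{-R})$.

If $\Delta=0$, all terms on the right side are positive, so $J(\ell(p))\ll L^3e^{-R}$ for every $p$. This proves the claim in that case. From now on $\Delta\ne0$. What we retain from \eqref{eq:green} is that, for every $p_0$,
\begin{equation}\label{eq:nodominant}
|K(p_0)|\ll L^3\Big(e^{-R}+\sum_{p\ne p_0}|K(p)||p|\Big).
\end{equation}

\emph{Step 4: the large corners must match.} The function $F$ has Lipschitz constant $O(H)$, and $|F(a)|\le e^{-R}$. Hence
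\begin{equation}\label{eq:apriori}
|F(x)|\ll H\theta|x|\qquad(x\in C).
\end{equation}
Note that $H\theta R=H^{-4}$. Put $y(p)=\min(\ell(p),\ell(\tilde p))$. The vectors $T\tilde p$ are distinct elements of $\cP$. By \eqref{eq:apriori} we have $|T\tilde p|\asymp|\tilde p|$, and $\ell(T\tilde p)\ge Y-1$ whenever $\ell(\tilde p)\ge Y$ and $Y\le R$. So \eqref{eq:tail} gives
\begin{equation}\label{eq:Ktail}
\sum_{y(p)\ge Y}|K(p)||p|\ll H^2R^3e^{-2Y}\le L^2e^{-2Y}\qquad(2\le Y\le R).
\end{equation}

Call $p$ \emph{matched} if $\tilde p=p$ and $|\det T|=1$. Let $\Sigma_0$ be the part of $\Sigma$ that comes from matched $p$ with $\ell(p)\le R$. For these $p$, formula \eqref{eq:K} gives $|K(p)|\ll e^{-2\ell(p)}|F(p)|$. Our interval is not bad, so every $p$ has $y(p)\ge\log^2L$. Therefore \eqref{eq:Fsmall} yields
\[
\Sigma_0\le L^{-10}(e^{-R}+\Sigma).
\]
Let $Y$ be the smallest of $R/4$ and the numbers $y(p)$ with $p$ unmatched. By \eqref{eq:Ktail}, $\Sigma\le\Sigma_0+O(L^2e^{-2Y})$. Combining the last two inequalities,
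\begin{equation}\label{eq:Sigma}
\Sigma\ll L^2e^{-2Y},\qquad\Sigma_0\ll L^{-8}e^{-2Y}.
\end{equation}

Suppose that $Y<R/4$, so that $Y=y(p_0)$ for an unmatched $p_0$. Since the interval is not bad, every other unmatched $p$ has $y(p)\ge Y+\log^2L$. Now \eqref{eq:nodominant}, \eqref{eq:Ktail} and \eqref{eq:Sigma} give
\[
|K(p_0)|\ll L^{-5}e^{-2Y}.
\]
We show that, on the contrary, $|K(p_0)|\gg H^{-2}e^{-2Y}$. If $\tilde p_0\ne p_0$, then one of $\ell(p_0),\ell(\tilde p_0)$ equals $Y$ and the other is at least $Y+\log^2L$. So one term of \eqref{eq:K} dominates, and it has the required size. If $\tilde p_0=p_0$, then $|\det T|$ differs from $1$ by at least $D^{-2}\gg H^{-2}$. In this case \eqref{eq:apriori} gives
\[
K(p_0)=J(Y)\Big(1-|\det T|\big(1+O(H^{-4})\big)\Big),
\]
which again has the required size. This contradiction shows that $Y=R/4$.

\emph{Step 5: proof of the claim.} Let $\ell(p)\le R/5$. By Step 4, $p$ is matched, so $Tp\in\cP$. By \eqref{eq:Fsmall} and \eqref{eq:Sigma}, $|F(p)|\ll L^3e^{-R/2}$. Hence
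\[
|m_p-m_{Tp}|\ll e^{R/5}L^3e^{-R/2}=o(1).
\]
Both numbers are integers, so $m_p=m_{Tp}$.

If the interior of $C$ contained two vertices of $\cF(R/5)$, it would contain two consecutive ones, say $u$ and $w$. Then $Tu$ and $Tw$ form a Farey pair in some order, with $m_{Tu}=m_u$ and $m_{Tw}=m_w$. The two pairs have the same Markov triple, so they coincide. Since $m_u\ne m_w$, we get $Tu=u$ and $Tw=w$. This contradicts $T\ne\mathrm{Id}$.
\end{proof}

\subsection{The Proof}

Call an arc $\sigma$ of $\cF(Q)$ \emph{rational} if there is $n\in\Z^2\setminus\{0\}$ with
\[
|n|\le L^4,\qquad|\ell_\sigma(n)|\le e^{-Q/2}.
\]

\begin{lemma}\label{lem:rational}
The number of $v\in\cP$ with $\ell(v)\le L$ and with direction in a rational arc is $O(L^2Q^{-1}\log^4L)$.
\end{lemma}

\begin{proof}
Let $\sigma,\sigma'$ be rational arcs inside the same arc of $\cF(\log^2L)$, with corresponding vectors $n,n'$. By \eqref{eq:corners},
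\begin{equation}\label{eq:difference}
\ell_{\sigma'}-\ell_\sigma=\pm\sum_pJ(\ell(p))\det(p,\,\cdot\,),
\end{equation}
where $p$ runs over the vertices of $\cF(Q)$ between the two arcs. By \eqref{eq:tail}, this form has norm $O(e^{-\log^2L})$. Since $\|\ell_\sigma\|\asymp1$, we get
\[
|\det(n,n')|\ll|\ell_\sigma(n)||n'|+|\ell_\sigma(n')||n|\ll L^8e^{-\log^2L}=o(1).
\]
So $n$ and $n'$ are parallel, and both forms are at most $L^4e^{-Q/2}$ in absolute value at $n$. Consequently the determinant of the two forms satisfies
\[
|\det(\ell_\sigma,\ell_{\sigma'})|\ll L^4e^{-Q/2}.
\]
On the other hand, \eqref{eq:difference} shows that this determinant equals $\pm\sum_pJ(\ell(p))\ell_\sigma(p)$. Each of these $p$ has $\ell_\sigma(p)=\ell(p)+O(e^{-\log^2L}|p|)\gg1$. Hence none of them has $\ell(p)\le Q/5$. In other words, $\sigma$ and $\sigma'$ lie in the same arc of $\cF(Q/5)$.

The rational arcs are therefore covered by $O(\log^4L)$ arcs of $\cF(Q/5)$, each of length $O(1/Q)$. The count in Section \ref{sec:farey} finishes the proof.
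\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crowded}]
By Lemma \ref{lem:rational}, we may ignore the vectors in rational arcs. Fix arcs $\sigma,\sigma'$ of $\cF(Q)$ with $\sigma$ not rational. There are $O(Q^4)$ choices. Let $S\subset\Z^4$ be the set of solutions $(v,h)$ of \eqref{eq:crowded} with $v\in\cP$, $\ell(v)\le L$, $s(v)\in\sigma$ and $s(h)\in\sigma'$. Since $H=Q^5$, it suffices to show that $O(L^2H^{-1}\log^2L)$ vectors $v$ occur in $S$.

By \eqref{eq:linear}, every element of $S$ satisfies
\[
|\ell_\sigma(v)-\ell_{\sigma'}(h)|\ll Le^{-Q}.
\]
Suppose that $S$ contains three linearly independent elements $(v_i,h_i)$. Choose integers $c_i=O(L^2)$, not all zero, with $\sum c_ih_i=0$. Then $n=\sum c_iv_i$ is nonzero, $|n|\ll L^3$ and $|\ell_\sigma(n)|\ll L^3e^{-Q}$. This would make $\sigma$ rational. So $S$ spans a space of dimension at most two.

We may assume that more than $L^2/H$ vectors $v$ occur. No two of them are parallel, so $S$ lies in the graph of a rational matrix $T$. We have $T\ne\mathrm{Id}$ because $h\ne v$.

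Let $\omega$ be the length of the smallest interval that contains the directions of these $v$. Applying $|Tv|\ll|v|$ at the two extreme vectors gives $\|T\|\ll1/\omega$. By the pigeonhole principle, two of the vectors, $v_1$ and $v_2$, have directions within $O(\omega H/L^2)$ of each other. Then $D=|\det(v_1,v_2)|$ satisfies $1\le D\ll\omega H$. Since $Tv_1$ and $Tv_2$ are integer vectors, $A=DT$ is an integer matrix, and its entries are $O(H)$. Lemma \ref{lem:fixedT} now gives the required bound.
\end{proof}

\section{Remaining cases and other remarks}\label{sec:remarks}

We have not tried to optimize the exponent $1/72$. However, a counting argument of this kind cannot remove every exception. By Proposition \ref{prop:sum} and Lemma \ref{lem:local}, a large counterexample $m$ to the conjecture must satisfy
\[
\frac1{m^2}=\sum_{q\in\mathcal I}\frac1{q^2}+O\left(\frac1{m^3}\right)
\]
for an interval $\mathcal I$ of a chain, where $\mathcal I$ does not contain the term $m$. We do not know how to exclude this for an individual $m$.

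Neither of those two statements uses that $m$ is a Markov number. This suggests a stronger form of the conjecture.

\begin{question}
Let $n$ be any positive integer with $\sqrt{9+4/n^2}\in\cM$. Is this point isolated in $\cM$?
\end{question}

\end{document}
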